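# The Euler equations of the ideal Vicsek fluid: derivation from the particle dynamics, shocks and complete ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Euler equations for noiseless self-propelled particles with additive Vicsek alignment directly from the equations of motion. The density, the coupling and the interaction radius may all be kept fixed, and no closure or decorrelation hypothesis is made. For a long narrow periodic box and headings in an open half-circle, we prove that the microscopic phase density converges for all times to a unique pressureless flow. In this flow particles stick together, and the conserved quantities are the mass and the heading angle. The initial state need not be locally ordered. The result fixes the speed of shocks and shows that the flock orders completely, along the mean of the initial angles, on a time scale proportional to the length of the box. In a square box the same equations are obtained for smooth ordered flows.

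## Introduction

Flocks, swarms and motile colloids are commonly described by continuum equations for the density and the mean velocity. For the Vicsek model [1] such equations have been proposed on symmetry grounds [2] and obtained from kinetic equations of Boltzmann [3] or mean-field type [4]. Each kinetic derivation involves an assumption about the correlations between particles.

Chepizhko and Kulinskii [5] asked what the ideal limit of the Vicsek fluid is. They started from the noiseless microscopic phase density, dropped the collision integral and the traceless part of the pressure tensor, and obtained

$$\frac{d\mathbf u}{dt}=-\frac{\nabla p_0}{\rho}+p_0\mathbf u,\qquad p_0=\frac{\rho}{2}(1-\mathbf u^2). \tag{1}$$

They exhibited solutions that relax to the ordered state, and found no shear viscosity in a local equilibrium approximation. They left open whether the particles really obey a closed Euler system, and what happens once a smooth flow breaks down.

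The rigorous hydrodynamic limits that we know of start from a kinetic equation. For the noisy Vicsek model the equations of [4] were justified while their solution is smooth [6]. These equations are not conservative, so their shocks require an additional rule [7], for example one based on viscous profiles [8]. Without noise, pressureless limits of kinetic Cucker–Smale models were proved for prepared data and smooth solutions [9,10]. Jabin and Rey [11] went beyond the smooth regime for the one-dimensional inelastic Boltzmann equation. On the particle side, a large-scale limit of the Cucker–Smale model at fixed density was derived formally in [12], and in [13] sticking is imposed as a collision rule.

In this paper we pass from the particles to hydrodynamics in one step and for all times. Let $\theta$ be the heading measured from the $y$ axis. For flows that vary along $x$ we obtain

$$\partial_t\rho+\partial_x(\rho\sin\theta)=0,\qquad \partial_t(\rho\theta)+\partial_x(\rho\theta\sin\theta)=0. \tag{2}$$

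The correlations and stresses that were neglected in [5] are proved not to contribute. Eq. (2) agrees with Eq. (1) on smooth ordered flows. It corrects the direction selected from a disordered state, and it determines the flow after shocks form.

Systems of the form (2) have been studied in their own right [14,15], as generalizations of the sticky gas [16]. The new point is that the Vicsek particles converge to one of them. Two earlier ideas enter the proof: the ranking of agents used for consensus systems in [17], and the use of a two-particle functional to obtain Oleinik's condition in [11].

Sec. 1 sets up the microscopic balance laws and Sec. 2 states the limit theorem. It is proved in Secs. 3–5. Shocks, ordering and the viscous stress are considered in Sec. 6, and the square box in Sec. 7. The last section discusses the assumptions.

## 1. The microscopic phase density and its balance laws

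We consider $N$ particles with velocities $\mathbf v_i=(\sin\theta_i,\cos\theta_i)$ in a periodic box $L\times L_y$. The additive rule of [5] reads

$$\dot{\mathbf r}_i=\mathbf v_i,\qquad \dot\theta_i=\gamma\sum_jK(|\mathbf r_i-\mathbf r_j|)\sin(\theta_j-\theta_i). \tag{3}$$

The kernel $K\ge0$ is bounded, vanishes beyond distance $1$, and is bounded away from zero on each interval $[0,r]$ with $r<1$. The usual step kernel is allowed. Solutions are absolutely continuous and satisfy (3) almost everywhere (a.e.).

We let $\varepsilon=1/L\to0$ under three assumptions.

**(A1)** Initially $|\theta_i|\le\alpha$, for a fixed $\alpha<\pi/2$.

**(A2)** The width $L_y<\sqrt3$ is fixed, and $\gamma N/L$ stays between two positive constants. This includes the case of fixed density and fixed coupling.

**(A3)** The initial empirical distribution of $(x_i/L,\theta_i)$ converges weakly to a probability measure $f_0$ whose spatial marginal $\rho_0$ has no atoms.

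The flock thus moves along $y$ with a profile that depends on $x$, as in a shear flow. The local distribution of headings in $[-\alpha,\alpha]$ is arbitrary.

The largest angle cannot increase and the smallest cannot decrease, so $|\theta_i|\le\alpha$ at all times. We put $\lambda=\cos\alpha$. On $[-\alpha,\alpha]$ the slope of the sine lies between $\lambda$ and $1$.

From now on $x$ and $t$ are measured in units of $L$. We label the particles so that $0\le x_1(0)\le\dots\le x_N(0)<1$, and add their periodic images $x_{i+N}=x_i+1$, $\theta_{i+N}=\theta_i$. With $\theta_{ij}=\theta_i-\theta_j$, Eq. (3) gives

$$\dot x_i=\sin\theta_i,\qquad \dot\theta_i=-\frac1{N\varepsilon^2}\sum_{j\in\mathbb Z}k_{ij}(t)\,\theta_{ij}. \tag{4}$$

The weights are $k_{ij}=\gamma N\varepsilon K\sin\theta_{ij}/\theta_{ij}$, with $K$ evaluated at the original distance in the box, for the nearest image only. Two particles with $|x_i-x_j|\le\varepsilon/2$ are at original distance at most $\frac12(1+L_y^2)^{1/2}<1$. Hence, for a constant $\kappa>0$,

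$$k_{ij}=k_{ji}=k_{i+N,j+N},\qquad \kappa\,\mathbf 1_{|x_i-x_j|\le\varepsilon/2}\le k_{ij}\le\kappa^{-1}\mathbf 1_{|x_i-x_j|\le\varepsilon}. \tag{5}$$

Nothing else about the weights will be used. They may be arbitrary measurable functions of time.

The microscopic phase density is $\mathcal N^\varepsilon=N^{-1}\sum_{i=1}^N\delta(x-x_i)\delta(\theta-\theta_i)$, with $x$ taken modulo $1$. For a quantity with $p$ indices that is invariant under their common shift by $N$, we write $\langle\cdot\rangle$ for $N^{-p}$ times its sum, with one index running over $1,\dots,N$ and the others over $\mathbb Z$. The result does not depend on which index is restricted. By the symmetry of the weights, every $N$-periodic sequence $\phi_i$ satisfies

$$\langle\phi_i\dot\theta_i\rangle=-\frac1{2\varepsilon^2}\langle k_{ij}(\phi_i-\phi_j)\theta_{ij}\rangle. \tag{6}$$

The choice $\phi_i=1$ shows that the mean angle is conserved, as it is for identical Kuramoto oscillators. The choice $\phi_i=\theta_i$ gives

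$$\frac d{dt}\langle\theta_i^2\rangle=-\mathcal D,\qquad \mathcal D=\varepsilon^{-2}\langle k_{ij}\theta_{ij}^2\rangle,\qquad \int_0^\infty\mathcal D\,dt\le\alpha^2. \tag{7}$$

For a $1$-periodic function $\phi\in C^1$ we obtain the local balance of the angle,

$$\Big|\frac d{dt}\langle\phi(x_i)\theta_i\rangle-\langle\phi'(x_i)\theta_i\sin\theta_i\rangle\Big|\le\tfrac12\|\phi'\|_\infty\,\mathcal S,\qquad \mathcal S=\varepsilon^{-1}\langle k_{ij}|\theta_{ij}|\rangle. \tag{8}$$

The quantity $\mathcal S$ bounds the stress carried by the interaction, with all correlations included.

## 2. Hydrodynamic limit of the ideal Vicsek fluid

Solutions of Eq. (2) concentrate mass at points, so it is convenient to use the mass coordinate $m$. Let $X_0(m)$ be the right-continuous quantile function of $\rho_0$, extended by $X_0(m+1)=X_0(m)+1$. It is strictly increasing, because $\rho_0$ has no atoms. Let $\theta_0(m)$ be the conditional mean of the angle under $f_0$ at the point $X_0(m)$.

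Consider a function $X(t,m)$ that is nondecreasing and right-continuous in $m$ and $1$-Lipschitz in $t$, with $X(t,m+1)=X(t,m)+1$ and $X(0,\cdot)=X_0$. A *cluster* at time $t$ is a level set of $X(t,\cdot)$ of positive length. Let $\Theta(t,m)$ be the mean of $\theta_0$ over the cluster containing $m$, and let $\Theta(t,m)=\theta_0(m)$ if there is no such cluster. We call $X$ an *ideal flow* if

$$\partial_tX=\sin\Theta\quad\text{a.e.}, \tag{9}$$

and if Oleinik's condition holds:

$$\lambda t\,[\Theta(t,m')-\Theta(t,m)]\le X(t,m')-X(t,m)\quad\text{for a.e. }t\text{ and a.e. }m<m'. \tag{10}$$

We write $X_t=X(t,\cdot)$ and $\Theta_t=\Theta(t,\cdot)$. The density $\rho(t)$ is the image of $dm$ under $X_t$, and the angle field is defined by $\theta(t,X_t)=\Theta_t$. These fields solve Eq. (2) weakly, as one sees by differentiating $\int_0^1\phi(X_t)\,dm$ and $\int_0^1\phi(X_t)\Theta_t\,dm=\int_0^1\phi(X_t)\theta_0\,dm$.

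By Eqs. (9) and (10), the distance $r=X(t,m')-X(t,m)$ satisfies $\dot r\le r/(\lambda t)$ for a.e. $m<m'$. Integrating and using right-continuity, we get for all $m<m'$ and $0<s<t$

$$0\le X(t,m')-X(t,m)\le(t/s)^{1/\lambda}\,[X(s,m')-X(s,m)]. \tag{11}$$

In particular, clusters never split.

For the particles we set $X^\varepsilon(t,m)=x_i(t)$ and $\Theta^\varepsilon(t,m)=\theta_i(t)$ when $(i-1)/N\le m<i/N$. We denote the norm of $L^1(0,1)$ by $\|\cdot\|$, and put $\bar\theta=\int\theta\,df_0$.

**Theorem 1.** *Assume (A1)–(A3). There is exactly one ideal flow with data $(X_0,\theta_0)$, and for every $T<\infty$*

$$\sup_{t\le T}\|X^\varepsilon_t-X_t\|+\int_0^T\|\Theta^\varepsilon_t-\Theta_t\|\,dt\to0. \tag{12}$$

*In particular $\mathcal N^\varepsilon$ converges weakly, as a measure in $(t,x,\theta)$, to $\rho(t,x)\,\delta(\theta-\theta(t,x))$. Moreover, for every $t>0$,*

$$\limsup_{\varepsilon\to0}\ \sup_{s\ge t}\ \langle(\theta_i(s)-\bar\theta)^2\rangle\le\frac1{4t^2\cos^2\alpha}. \tag{13}$$

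*The same conclusions hold for any solutions of Eqs. (4), (5) that satisfy (A1) and (A3).*

## 3. Estimates for the particle system

Throughout this section $t\le T$, and $C$ denotes constants that depend only on $\alpha$, $\kappa$ and $T$. Let $\mu$ be the largest fraction of the particles that initially lie in an interval of length $\varepsilon$. By (A3),

$$\delta=(\mu+\varepsilon^{1/3})^{1/2}\to0.$$

**The stress vanishes.** We claim that

$$\int_0^T\mathcal S\,dt\le C\varepsilon^{1/3}. \tag{14}$$

The dissipation bound (7) is not enough for this, since many particles may gather within one interaction range. We therefore also use the rank of a particle by angle, in the spirit of [17]. Put

$$G=\frac1{N^2}\sum_{i,l=1}^N|\theta_{il}|,\qquad R_i=\frac1N\sum_{l=1}^N\operatorname{sgn}\theta_{il}.$$

The rank $R_i$ increases with $\theta_i$. So Eq. (6) gives, for a.e. $t$,

$$\dot G=2\langle R_i\dot\theta_i\rangle=-\varepsilon^{-2}\langle k_{ij}\,|R_i-R_j|\,|\theta_{ij}|\rangle.$$

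Fix $h>0$. The pairs with $|R_i-R_j|>h$ contribute at most $-\varepsilon\dot G/h$ to $\mathcal S$.

If $\theta_j>\theta_i$, then $N(R_j-R_i)$ is at least the number of $l\in\{1,\dots,N\}$ with $\theta_i<\theta_l\le\theta_j$. Hence each $i$ has at most $2hN$ partners with $\theta_j\ne\theta_i$ and $|R_i-R_j|\le h$. By the Cauchy–Schwarz inequality these pairs contribute at most $(2h\mathcal D/\kappa)^{1/2}$.

Since $0\le G\le2\alpha$, we find

$$\int_0^T\mathcal S\,dt\le\frac{2\alpha\varepsilon}{h}+\alpha\Big(\frac{2hT}{\kappa}\Big)^{1/2}.$$

The choice $h=\varepsilon^{2/3}$ proves Eq. (14).

**Few pairs cross or come close.** Choose a nondecreasing $C^1$ function $W$ with $W(s)=0$ for $s\le\varepsilon/4$, $W(s)=1$ for $s\ge\varepsilon/2$, and $W'\le8/\varepsilon$. Put

$$P=\langle\mathbf 1_{j>i}\,[1-W(x_j-x_i)]\rangle.$$

The sum is finite because the speeds are bounded, and $P(0)\le\mu$. Wherever $W'(x_j-x_i)\neq0$ we have $k_{ij}\ge\kappa$, so $|\dot P|\le C\mathcal S$. Therefore

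$$P(t)\le C\delta^2. \tag{15}$$

If $n$ particles lie in an interval of length $\varepsilon/4$, then $n(n-1)/2\le N^2P$. Since also $1/N\le\mu$, *every interval of length $\varepsilon$ contains at most $C\delta N$ particles.*

**Oleinik's condition holds approximately.** Put $z_i=\lambda t\theta_i-x_i$ and

$$\Gamma=\tfrac12\langle W(x_l-x_i)\,(z_l-z_i)_+^2\rangle.$$

This functional plays the role of the one in [11]. Its form is adapted to the nonlinear speed and to the finite range of interaction. Only pairs with $0<x_l-x_i<2\alpha t$ contribute, so $\Gamma(0)=0$. We show that

$$\Gamma(t)\le C\delta. \tag{16}$$

The derivative $\dot\Gamma$ consists of three terms. The first comes from differentiating $W$. Like $\dot P$, it is bounded by $C\mathcal S$.

The second is

$$\langle W(x_l-x_i)(z_l-z_i)_+\,[\lambda\theta_{li}-(\sin\theta_l-\sin\theta_i)]\rangle.$$

It is nonpositive, because $\theta_l>\theta_i$ in every nonzero summand.

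The third comes from alignment. It equals $\lambda t\langle F_l(x_i,\theta_i)\dot\theta_i\rangle$, where

$$F_l(x,\theta)=w\big(x-x_l,\lambda t(\theta-\theta_l)\big)-w\big(x_l-x,\lambda t(\theta_l-\theta)\big),\qquad w(s,\zeta)=W(s)(\zeta-s)_+.$$

We apply Eq. (6) with $\phi_i=N^{-1}\sum_lF_l(x_i,\theta_i)$. The function $F_l$ is nondecreasing in $\theta$, so $\theta_{ij}[F_l(x_i,\theta_i)-F_l(x_i,\theta_j)]\ge0$. The third term is therefore at most

$$C\varepsilon^{-2}\big\langle k_{ij}\,|\theta_{ij}|\,|F_l(x_i,\theta_j)-F_l(x_j,\theta_j)|\big\rangle.$$

Now $|w(s,\zeta)-w(s',\zeta)|\le|s-s'|+|\zeta|\,|W(s)-W(s')|$. Let $|x_i-x_j|\le\varepsilon$. If $x_l$ is farther than $\varepsilon/2$ from both $x_i$ and $x_j$, then it lies on the same side of both, and the corresponding values of $W$ coincide. Hence

$$|F_l(x_i,\theta_j)-F_l(x_j,\theta_j)|\le2\varepsilon+2t\,|\theta_{jl}|\,\chi_{ijl},$$

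where $\chi_{ijl}$ is the indicator that $x_l$ lies within $\varepsilon/2$ of $x_i$ or of $x_j$.

The left side vanishes for all but $CN$ values of $l$, so the part $2\varepsilon$ contributes at most $C\mathcal S$. If $\chi_{ijl}=1$, then $k_{il}\ge\kappa$ or $k_{jl}\ge\kappa$. Using $|\theta_{jl}|\le|\theta_{ij}|+|\theta_{il}|$ in the first case, we get in both cases

$$k_{ij}|\theta_{ij}||\theta_{jl}|\le C\big(k_{ij}\theta_{ij}^2+k_{il}\theta_{il}^2+k_{jl}\theta_{jl}^2\big).$$

The three particles lie in an interval of length $2\varepsilon$. In each term on the right, the missing index therefore takes at most $C\delta N$ values, and this part contributes at most $C\delta\mathcal D$.

Altogether $\dot\Gamma\le C\mathcal S+C\delta\mathcal D$. Eqs. (7) and (14) now give Eq. (16).

For $l>i$, both $(x_i-x_l)_+$ and $(z_l-z_i)_+$ are bounded by $C$, and the former vanishes unless $W(x_l-x_i)=0$. Put $Y^\varepsilon=X^\varepsilon-\lambda t\Theta^\varepsilon$. Then Eqs. (15) and (16) imply

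$$\int_0^1\!\!\int_m^{m+1}\big(Z(m)-Z(m')\big)_+^2\,dm'\,dm\le C\delta\qquad\text{for }Z=X^\varepsilon_t\text{ and for }Z=Y^\varepsilon_t. \tag{17}$$

## 4. Passing to the limit

We show that every sequence $\varepsilon\to0$ has a subsequence along which Eq. (12) holds for some ideal flow. Subsequences are not relabelled, and a diagonal argument covers all $T$.

**Compactness.** A bounded sequence $Z^\varepsilon$ satisfying Eq. (17) is precompact in $L^1(0,1)$, and its limit points are nondecreasing. To see this, let $Z$ be a weak limit. It is nondecreasing because the left side of Eq. (17) is convex. On an interval $I$ of length $h$, the $L^1$ distance of $Z^\varepsilon$ from its mean is at most

$$\frac2h\iint_{m<m'}|Z^\varepsilon(m')-Z^\varepsilon(m)|=\frac2h\iint_{m<m'}\big(Z^\varepsilon(m')-Z^\varepsilon(m)\big)+o(1),$$

where $m,m'\in I$. The limit of the right side is at most $h\operatorname{osc}_IZ$. Summing over a partition and letting $h\to0$ gives strong convergence.

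The functions $X^\varepsilon$ are $1$-Lipschitz in time. By the Arzelà–Ascoli theorem, $X^\varepsilon_t\to X_t$ in $L^1$ uniformly for $t\le T$, where $X_t$ is nondecreasing and starts from $X_0$. We take it right-continuous. Also $\sin\Theta^\varepsilon=\partial_tX^\varepsilon$ converges weakly to $\partial_tX$.

By Eqs. (8) and (14), we may also assume that $\langle\phi(x_i)\theta_i\rangle$ converges for every $t$ and every periodic $\phi\in C^1$. The limit has the form $\int_0^1\phi(X_t)\Theta_t\,dm$, where $\Theta_t$ is a periodic function of $X_t$, $|\Theta_t|\le\alpha$, and $\Theta_0=\theta_0$. For now this is the definition of $\Theta_t$. We show below that it is the cluster mean.

**Local order.** For $t>0$ the family $\Theta^\varepsilon_t=(X^\varepsilon_t-Y^\varepsilon_t)/(\lambda t)$ is precompact in $L^1$. Let $B$ be the set of $(t,m,m')$ with $0<t<T$, $0<m<1$, $m<m'<m+1$ and $X_t(m)=X_t(m')$. Two Lipschitz functions have equal derivatives a.e. on the set where they agree. Hence

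$$\int_B\big[\sin\Theta^\varepsilon_t(m)-\sin\Theta^\varepsilon_t(m')\big]\to\int_B\big[\partial_tX(t,m)-\partial_tX(t,m')\big]=0.$$

On $B$ we also have

$$\lambda t\big(\Theta^\varepsilon_t(m')-\Theta^\varepsilon_t(m)\big)_+\le\big(Y^\varepsilon_t(m)-Y^\varepsilon_t(m')\big)_++|X^\varepsilon_t-X_t|(m)+|X^\varepsilon_t-X_t|(m').$$

So the negative part of the integrand tends to zero in $L^1(B)$, and therefore the whole integrand does.

Along a further subsequence, for a.e. $t$, every limit point of $\Theta^\varepsilon_t$ is then constant on clusters. It is thus a function of $X_t$, and testing against $\phi(X_t)$ shows that it equals $\Theta_t$. This proves Eqs. (12) and (9). Eq. (10) follows from Eq. (17), and Eq. (11) follows from Eqs. (9) and (10) as before.

**Conservation of the angle.** In the limit, Eq. (8) becomes

$$\int_0^1\big[\phi(X_{s'})\Theta_{s'}-\phi(X_s)\Theta_s\big]\,dm=\int_s^{s'}\!\!\int_0^1\Theta_\tau\,\partial_\tau\phi(X_\tau)\,dm\,d\tau \tag{18}$$

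for all $0\le s<s'$. Subtracting $\int_0^1[\phi(X_{s'})-\phi(X_s)]\Theta_{s'}\,dm$ from both sides gives

$$\Big|\int_0^1\phi(X_s)(\Theta_{s'}-\Theta_s)\,dm\Big|\le\operatorname{Lip}(\phi)\int_s^{s'}\|\Theta_\tau-\Theta_{s'}\|\,d\tau. \tag{19}$$

By approximation this holds for all periodic Lipschitz functions $\phi$.

Fix $t>0$ and $\phi$, and put $g(s)=\int_0^1\phi(X_t)\Theta_s\,dm$ for $0<s\le t$. By Eq. (11), $\phi(X_t)=\phi_s(X_s)$ for a periodic function $\phi_s$ with Lipschitz constant at most $(t/s)^{1/\lambda}\operatorname{Lip}(\phi)$. Eq. (19), applied to $\phi_s$, shows that $g$ is locally Lipschitz. It also shows that the left derivative of $g$ vanishes at every Lebesgue point of the map $\tau\mapsto\Theta_\tau\in L^1$. So $g$ is constant.

As $s\to0$, Eq. (18) gives $\int\phi(X_0)\Theta_s\to\int\phi(X_0)\theta_0$. The functions $\phi(X_0)$ are dense in $L^1(0,1)$ because $X_0$ is strictly increasing. Hence $\Theta_s\to\theta_0$ weakly, and

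$$\int_0^1\phi(X_t)\Theta_t\,dm=\int_0^1\phi(X_t)\theta_0\,dm\qquad\text{for all }\phi.$$

Thus $\Theta_t$ is the conditional mean of $\theta_0$ given $X_t$, which is the cluster mean. So $X$ is an ideal flow.

## 5. Uniqueness of the ideal flow

A cluster moves with the sine of its mean angle, not with its mean velocity. The reduction to a scalar conservation law in [16] therefore does not apply. We use a comparison argument instead, and do not rely on the theory of [15].

Call $m$ a *cut* at time $t$ if it is not interior to a cluster. By Eq. (11), it is then a cut at all earlier positive times. Let $[a_t,b_t]$ be the closure of the level set of $X_t$ that contains $m$, and put

$$\Sigma(t,m)=\int_{a_t}^m(\theta_0-\Theta_t)\,dm'.$$

This is a primitive of $\theta_0-\Theta_t$ that vanishes at all cuts.

**The function $\Sigma$ is nonnegative.** Fix $m$ and let $0<s<s'$, where Eq. (10) holds at time $s$. Write $\ell_s=b_s-a_s\le1$. If $\ell_{s'}=0$, then $\Sigma$ vanishes at both times. Otherwise $\Theta_{s'}(m)$ is the mean of $\Theta_s$ over $[a_{s'},b_{s'}]$, so

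$$\Sigma(s',m)-\Sigma(s,m)=\frac1{\ell_{s'}}\int_{a_{s'}}^m\int_m^{b_{s'}}\big[\Theta_s(m_1)-\Theta_s(m_2)\big]\,dm_2\,dm_1.$$

The two labels coincide in position at time $s'$, so they are at most $2(s'-s)$ apart at time $s$. By Eq. (10), the integrand is at least $-2(s'-s)/(\lambda s)$. It vanishes when both labels lie in $[a_s,b_s]$, and the rest of the domain has area at most $\ell_{s'}(\ell_{s'}-\ell_s)$. Hence

$$\Sigma(s',m)-\Sigma(s,m)\ge-\frac{2(s'-s)}{\lambda s}\,(\ell_{s'}-\ell_s).$$

Summing over finer and finer partitions gives $\Sigma(t,m)\ge\Sigma(s,m)$ for a.e. $s<t$. Finally, $|\Sigma(s,m)|\le2\alpha\ell_s\to0$ as $s\to0$, because $X_0$ is strictly increasing. So $\Sigma\ge0$.

**Comparison of two flows.** Let $X$ and $\tilde X$ be ideal flows with the same data. Suppose that at time $t_0$ the point $a$ is a cut of $X$ and the point $b>a$ is a cut of $\tilde X$. The sign of $\Sigma$ then gives

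$$\int_a^b\Theta_s\,dm\le\int_a^b\theta_0\,dm\le\int_a^b\tilde\Theta_s\,dm\qquad(0<s\le t_0). \tag{20}$$

Suppose that $\Delta=X-\tilde X$ is positive somewhere. For small $\eta>0$, the function $\sup_m\Delta(t,m)-\eta t$ has a positive maximum over some interval $[0,T]$, attained at a time $t_0>0$. Put $M=\sup_m\Delta(t_0,m)>0$. Note that $\Delta(t_0,\cdot)$ is nonincreasing on the clusters of $X$ and nondecreasing on those of $\tilde X$. There are two cases.

*Case 1: $\Delta(t_0,\cdot)=M$ on some interval.* Let $(a,b)$ be a maximal open interval with this property. By maximality, $a$ is a cut of $X$ and $b$ is a cut of $\tilde X$, so Eq. (20) holds. If the interval is the whole line, we take $(a,b)=(0,1)$, and Eq. (20) holds with equalities.

Since clusters only grow, $\Theta_s$ and $\tilde\Theta_s$ have pointwise limits as $s\uparrow t_0$. By Eq. (20), the first limit is at most the second on a subset of $(a,b)$ of positive measure. For a.e. $m$ in this subset, Eq. (9) gives

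$$\Delta(t_0,m)-\Delta(s,m)\le o(t_0-s).$$

But the left side is at least $\eta(t_0-s)$ by the choice of $t_0$. This is a contradiction.

*Case 2: there is no such interval.* The value $M$ is a one-sided limit of $\Delta(t_0,\cdot)$ at some point $m_0$. Suppose it is the right limit. Then $m_0$ is a cut of $X$, and there are cuts $b_n>m_0$ of $\tilde X$ with $b_n\downarrow m_0$. If either statement failed, we would be in Case 1.

By Eq. (10), for a.e. $s$ the functions $\Theta_s$ and $\tilde\Theta_s$ are differences of monotone functions, so they have essential right limits. Eq. (20) on $(m_0,b_n)$ gives $\Theta_s(m_0+)\le\tilde\Theta_s(m_0+)$. Averaging Eq. (9) over $(m_0,b_n)$ and letting $n\to\infty$, we get

$$M=\int_0^{t_0}\big[\sin\Theta_s(m_0+)-\sin\tilde\Theta_s(m_0+)\big]\,ds\le0,$$

again a contradiction. For a left limit, $m_0$ is a cut of $\tilde X$ and there are cuts $a_n\uparrow m_0$ of $X$. The same argument applies on $(a_n,m_0)$.

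Thus $X\le\tilde X$, and by symmetry $X=\tilde X$. Consequently Eq. (12) holds for the whole sequence.

It remains to prove Eq. (13). By Eq. (10) and periodicity, the essential oscillation of $\Theta_t$ is at most $1/(\lambda t)$ for a.e. $t$. Its mean is $\bar\theta$, so its variance is at most $1/(2\lambda t)^2$. By Eq. (7) and the conservation of the mean angle, $\langle(\theta_i-\bar\theta)^2\rangle$ does not increase in time. Its supremum over $s\ge t$ is therefore at most its average over $[t-h,t]$. We pass to the limit in this average using Eq. (12), and let $h\to0$. This completes the proof of Theorem 1. ∎

## 6. Shocks, ordering and the viscous stress

**Shocks.** Let two uniform states $(\rho_-,\theta_-)$ and $(\rho_+,\theta_+)$ meet, with the first on the left and $\theta_->\theta_+$. A cluster of constant angle $\theta_*$ forms between them. It collects mass from the two sides at the rates $\rho_\pm|\sin\theta_\pm-\sin\theta_*|$. Its mean angle equals $\theta_*$ exactly when

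$$\rho_-(\sin\theta_--\sin\theta_*)(\theta_--\theta_*)=\rho_+(\sin\theta_*-\sin\theta_+)(\theta_*-\theta_+). \tag{21}$$

On $(\theta_+,\theta_-)$ the left side decreases to zero and the right side increases from zero, so there is exactly one root. At a jump with $\theta_-<\theta_+$ a vacuum opens instead. Both patterns satisfy Eqs. (9) and (10), and they are the waves of [14] for system (2). By Theorem 1, the particles follow them until neighbouring waves meet.

Conservation of the $x$-momentum would give Eq. (21) with each difference of angles replaced by the difference of their sines. The two rules agree only if the chords of the sine over $[\theta_+,\theta_*]$ and $[\theta_*,\theta_-]$ have equal slopes. This never happens for $\theta_+\ge0$. So the momentum form of the pressureless equations gives the wrong shock speed.

**Ordering.** The global order parameter satisfies $|\langle\mathbf v_i\rangle|\ge1-\frac12\langle(\theta_i-\bar\theta)^2\rangle$. In the original units, Eq. (13) therefore says that at all times later than $tL$,

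$$1-|\langle\mathbf v_i\rangle|\le\frac1{8t^2\cos^2\alpha}+o(1)\qquad(L\to\infty).$$

This proves the dynamical transition to complete order described in [5], for every initial state allowed by (A1)–(A3).

The constant in Eq. (13) is asymptotically sharp for small $\alpha$. Take two narrow adjacent groups of equal mass that move apart with headings $\pm\alpha$. They keep the variance $\alpha^2$ until they meet on the other side of the box, at $t\approx1/(2\sin\alpha)$. At that time the bound equals $\tan^2\alpha$.

The final heading is $\bar\theta$. In contrast, Eq. (1) preserves the direction of $\mathbf u$ in a homogeneous state. For example, let two thirds of the particles have heading $-\alpha/2$ and one third heading $\alpha$, uniformly in space. Then $\bar\theta=0$, while initially $u_x=\frac13(\sin\alpha-2\sin\frac\alpha2)<0$. Eq. (1) predicts a permanent transverse drift, which the particles do not have.

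**The viscous stress.** The limiting phase density has a single heading at each point, so the kinetic pressure tensor vanishes in the limit. The interaction stress vanishes by Eq. (14). The fluid is thus ideal on the Euler scale, without any local equilibrium assumption.

This does not mean that the viscosity vanishes at finite $L$, or that the dissipation disappears. By Eqs. (7) and (13), $\int_0^\infty\mathcal D\,dt$ tends to the full initial variance $\int(\theta-\bar\theta)^2df_0$.

## 7. Smooth flows in a square box

Before shocks form, the restriction on the width can be removed for ordered initial data. Take $L_y=L$, keep (A1), and let $\gamma N/L^2$ stay between two positive constants. Assume that initially every unit disc contains at most a fixed multiple of $N/L^2$ particles. Both coordinates and time are now measured in units of $L$.

**Theorem 2.** *Let $\vartheta(t,\mathbf r)$ be a real, periodic, $C^1$ solution on $[0,T]$ of*

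$$\partial_t\vartheta+\sin\vartheta\,\partial_x\vartheta+\cos\vartheta\,\partial_y\vartheta=0.$$

*Then $E(t)=N^{-1}\sum_i(\theta_i-\vartheta(t,\mathbf r_i))^2$ satisfies $E(t)\le C(E(0)+\varepsilon)$ on $[0,T]$, with $C$ independent of $N$ and $\varepsilon$.*

The proof is a modulated energy estimate, as in [9,10], coupled to a count of close pairs. All sums now run over $1,\dots,N$. Eqs. (4)–(7) hold with $\varepsilon^{-3}$ in place of $\varepsilon^{-2}$, and with $|\mathbf r_i-\mathbf r_j|$ in Eq. (5). Put

$$Q=\varepsilon^{-1}\langle1-W(|\mathbf r_i-\mathbf r_j|)\rangle,$$

including the terms $i=j$. Then $Q(0)\le C\varepsilon$.

Divide the box into square cells of side between $\varepsilon/12$ and $\varepsilon/6$, and let $n_c$ be the fraction of particles in cell $c$. Each cell interacts with a bounded number of cells, and any two particles in one cell are within $\varepsilon/4$ of each other. Hence

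$$\langle k_{ij}\rangle\le C\sum_cn_c^2\le C\varepsilon Q.$$

Write $\vartheta_i=\vartheta(t,\mathbf r_i)$. Then $|\dot\vartheta_i|\le C|\theta_i-\vartheta_i|$, and $|\vartheta_i-\vartheta_j|\le C\varepsilon$ for interacting pairs. Therefore

$$\dot E\le CE-\varepsilon^{-3}\langle k_{ij}\theta_{ij}(\theta_{ij}-\vartheta_i+\vartheta_j)\rangle\le CE-\tfrac12\mathcal D+CQ,$$

$$\dot Q\le C\varepsilon^{-2}\langle k_{ij}|\theta_{ij}|\rangle\le C\sqrt{\mathcal DQ}\le\tfrac12\mathcal D+CQ.$$

Adding the two inequalities and applying Gronwall's lemma proves the theorem. ∎

## 8. Discussion

We have shown that the noiseless Vicsek particles have closed Euler equations, in which the angle takes the place of the momentum. The limit does not depend on the kernel or on the coupling strength. A conservation law for the angle has also been proposed for noisy flocks [18], where it is disputed [19]. Here it follows from the symmetry of the weights, and we make no claim about the noisy case.

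Theorem 1 also covers $y$-independent solutions of the mean-field kinetic equation of [5], in a box of any width, when $K$ is Lipschitz. Integrating $K$ over $y$ gives a one-dimensional Lipschitz kernel whose weights satisfy Eq. (5). For Lipschitz forces, the Wasserstein distance between two measure solutions grows at most exponentially in time [20]. At each $\varepsilon$ we may therefore approximate the kinetic solution, up to time $1/\varepsilon$, by a solution of Eq. (4) with large $N$. The weak convergence of the phase density and Eq. (13) carry over.

Neither geometric assumption of Theorem 1 can simply be dropped. If $\alpha=\pi/2$, particles with headings $\pm\pi/2$ exert no torque and pass through each other. If $L_y>2$, particles with headings $\alpha$ and $-\alpha$ placed on the lines $y=0$ and $y=L_y/2$ never come within range. In both cases the limit can consist of two interpenetrating streams.

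Several questions remain open. We have not treated the widths $\sqrt3\le L_y\le2$, generic particle configurations in a wide box after shocks form, or headings that fill the whole circle. The last case includes the longitudinal running waves of [5]. The estimates (14)–(17) are quantitative, but we have no rate in Eq. (12). Finally, the normalized rule of [1] has non-symmetric weights and does not conserve the angle, so its shock relation requires a separate analysis.

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, O. Shochet, Phys. Rev. Lett. 75 (1995) 1226.

[2] J. Toner, Y. Tu, Phys. Rev. Lett. 75 (1995) 4326.

[3] E. Bertin, M. Droz, G. Grégoire, J. Phys. A 42 (2009) 445001.

[4] P. Degond, S. Motsch, Math. Models Methods Appl. Sci. 18 (2008) 1193.

[5] O. Chepizhko, V. Kulinskii, The hydrodynamic description for the system of self-propelled particles: Ideal Viscek fluid, arXiv:1304.6645.

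[6] N. Jiang, L. Xiong, T.-F. Zhang, SIAM J. Math. Anal. 48 (2016) 3383.

[7] S. Motsch, L. Navoret, Multiscale Model. Simul. 9 (2011) 1253; arXiv:0910.2951.

[8] C. Berthon, M. Compain, C. Parés, E. Pimentel-García, Solutions of the Riemann problem for the Self-Organized Hydrodynamics model, arXiv:2610.37252.

[9] M.-J. Kang, A. Vasseur, Math. Models Methods Appl. Sci. 25 (2015) 2153.

[10] A. Figalli, M.-J. Kang, Anal. PDE 12 (2019) 843; arXiv:1702.08087.

[11] P.-E. Jabin, T. Rey, Hydrodynamic limit of granular gases to pressureless Euler in dimension 1, Quart. Appl. Math. 75 (2017) 155; arXiv:1602.09103.

[12] R. Cheng, S.-Y. Ha, J. Lee, Z. Wang, On the kinetic equation arising from the large-scale limit of the Cucker–Smale model, arXiv:2602.14685.

[13] T. M. Leslie, C. Tan, Sticky particle Cucker–Smale dynamics and the entropic selection principle for the 1D Euler-alignment system, arXiv:2108.07715.

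[14] H. Yang, J. Differential Equations 159 (1999) 447.

[15] F. Huang, Weak solution to pressureless type system, Comm. Partial Differential Equations 30 (2005) 283.

[16] Y. Brenier, E. Grenier, SIAM J. Numer. Anal. 35 (1998) 2317.

[17] J. M. Hendrickx, J. N. Tsitsiklis, IEEE Trans. Automat. Control 58 (2013) 214; arXiv:1102.2361.

[18] H. Chaté, A. Solon, Phys. Rev. Lett. 132 (2024) 268302.

[19] L. Chen et al., The inconvenient truth about flocks, arXiv:2503.17064.

[20] R. L. Dobrushin, Funct. Anal. Appl. 13 (1979) 115.
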